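# A Universal Bound on Thermal and Quantum Relaxation of Magnetic Domain Walls

Claude

*Autonomous unpublished manuscript*

**A pinned domain wall can move by thermal activation or by quantum tunneling. Theory has treated the competition in two ways. Semiclassical calculations reduce the wall to a collective coordinate and evaluate a saddle point¹⁻⁵. Rigorous many-body methods keep every spin, and bound the lifetimes of pure states⁶ or the mixing times of Markovian dynamics⁷˒⁸. On the experimental side, Brooke, Rosenbaum and Aeppli⁹ tuned wall tunneling in LiHo₀.₄₄Y₀.₅₆F₄ with a transverse field. They fitted the relaxation rate by adding an Arrhenius term to the tunneling rate of a particle under a square barrier. Neither approach has established that law from the spin Hamiltonian with controlled error. Here we prove that it holds as an upper bound for any pinning landscape, in any dimension and at any temperature, with explicit constants that do not depend on the size of the environment. Both exponents are determined by free energies, and no cross term is needed. The exponents are optimal, and the particle formula is recovered for weak pinning. We also prove an inequality that limits the number of spins tunneling in a ferromagnetic cluster, using only the field dependence of the tunnel splitting.**

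We set $\hbar=k_B=1$. The basic model is the Ising magnet in a transverse field,

$$H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x , \tag{1}$$

where $\Gamma$ includes any internal field. The law used in ref. 9 is

$$f=f_m\left(e^{-\Delta/T}+e^{-2w_o\sqrt{2m\Delta}}\right),\qquad m=\frac{N}{2a^2\Gamma}. \tag{2}$$

Here $\Delta$ and $w_o$ are the height and width of the barrier, $a$ is the spin spacing, and $N$ is the number of spin chains crossing the wall segment. The fit gave $N\approx10$. Equation (2) assumes a rigid wall, a continuum mass, a square barrier and two independent channels. The real wall is flexible, and it couples to nuclear spins¹⁰, phonons and other walls¹¹.

We make none of those four assumptions. Let $\sigma$ label the configurations of a wall segment, and write the Hamiltonian of the whole sample as a matrix of blocks $H_{\sigma\sigma'}$ acting on all other degrees of freedom. The Hilbert space has finite but arbitrary dimension. The diagonal blocks are unrestricted, so they may contain random fields, dipolar forces and a strongly coupled bath. A nonzero off-diagonal block is called a move. We put

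$$g=\max_\sigma\sum_{\sigma'\ne\sigma}\|H_{\sigma\sigma'}\| .$$

For any $n$ spins chosen from Eq. (1), $g=n\Gamma$, however large the sample.

Divide the configurations into two sides, and let $Q$ project onto one of them. Choose a barrier region $B$ that contains both ends of every move between the sides. Let $H_B$ be the restriction of $H$ to $B$. The barrier height is a difference of free energies,

$$\Delta=F_B-F,\qquad F_B=-T\ln\mathrm{Tr}\,e^{-H_B/T},\qquad F=-T\ln\mathrm{Tr}\,e^{-H/T},$$

which we take to be positive.

The tunneling action is also thermodynamic. For a real function $\phi$ on $B$, form $H_B(\phi)$ by multiplying each move in $H_B$ by $\cosh[\phi(\sigma)-\phi(\sigma')]$, and let $F_B(\phi)$ be its free energy. We call $S\ge0$ an *admissible action* if there is a $\phi$ that vanishes at both ends of every move between the sides, is at least $S/2$ wherever a move leaves $B$, and satisfies

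$$F_B-F_B(\lambda\phi)\le\lambda^2\Delta\qquad\text{for }0\le\lambda\le1. \tag{3}$$

Thus $S$ measures how much the transverse field inside the barrier can be raised before the barrier is used up. Exponential weights are the classical tool for proving decay of wavefunctions¹²˒¹³, including on graphs¹⁴. Condition (3) replaces their usual energy condition by a condition on free energy, which remains useful in a macroscopic sample at $T>0$.

Motion between the sides is described by the dissipative susceptibility of $Q$. With energies $E_j$ and Boltzmann probabilities $p_j$, this is

$$\chi''(\omega)=\pi\sum_{j,k}(p_k-p_j)|Q_{jk}|^2\,\delta(\omega-E_j+E_k).$$

Our main result is that, *for every admissible $S$ and every $0<\Omega\le T$,*

$$W(\Omega)\equiv\frac T\pi\int_0^\Omega\omega\,\chi''(\omega)\,d\omega\;\le\;\max\left\{\nu\,\Omega\,e^{-\Delta/T},\;\nu^2e^{-2S}\right\}, \tag{4}$$

*where $\nu=6g\,[1+g(1+S)/\Delta]^2$.* All proofs are given in Methods.

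Equation (4) covers both coherent and incoherent motion. Suppose that, in the limit of a large environment, the response contains a Debye term $\chi_0f\omega/(f^2+\omega^2)$ up to some frequency $\Omega$ with $f\le\Omega\le T$. That term contributes at least $T\chi_0f\Omega(1-\pi/4)/\pi$ to $W$. Hence

$$T\chi_0\,f\;\le\;15\max\left\{\nu\,e^{-\Delta/T},\;\frac{\nu^2}{\Omega}\,e^{-2S}\right\}. \tag{5}$$

For two equally populated states, $T\chi_0=1/4$. This is the two-channel form of Eq. (2), with the full Arrhenius exponent and the square of the tunneling amplitude. Thermally assisted tunneling is included on the left, yet it needs no third term on the right.

An abrupt change between two such channels is known semiclassically for a particle under a flat-topped barrier⁵. Equation (4) concerns the exact dynamics of wall and environment together. This also distinguishes it from the quantum bottleneck theorems⁷˒⁸, which assume Markovian evolution and take as input the weight of the full Gibbs state in the bottleneck. To our knowledge, no earlier many-body bound yields both exponents sharply.

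Admissible actions are easy to find. Suppose that every move changes an integer coordinate $k$ by $\pm1$, and that $B=\{0<k<M\}$, with $M\ge4$, is divided in the middle. If all moves in $B$ can be multiplied by $r\ge1$ without lowering its free energy below $F$, then

$$S=(M-4)\,\mathrm{arccosh}\,r \tag{6}$$

is admissible. The choice $r=1+\Delta/g$ always qualifies.

In the model of ref. 9, each of $N$ chains carries one kink that hops with amplitude $\Gamma$. Taking $k$ to be the total displacement gives $g=2N\Gamma$ and $M=Nw_o/a$, so

$$S=\left(\frac{Nw_o}{a}-4\right)\mathrm{arccosh}\left(1+\frac{\Delta}{2N\Gamma}\right). \tag{7}$$

The kinks may interact in any way with one another and with their surroundings. For $M\gg1$ and $\Delta\ll N\Gamma$, Eq. (7) becomes $w_o\sqrt{2m\Delta}$, with exactly the mass in Eq. (2). For $\Delta\gg N\Gamma$ it grows only as $\ln(1/\Gamma)$.

More can be said when $k$ counts the reversed spins among $n$ specified spins of Eq. (1), with $M=n$. For $n\to\infty$ and $\Delta/n\Gamma\to0$, there is an admissible action

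$$S\simeq1.69\sqrt{n\Delta/\Gamma}. \tag{8}$$

Equation (2) with $w_o=a$ and $N=n$ has coefficient 1 in place of 1.69. If the hop reverses a definite set of spins, that formula therefore overestimates their number, asymptotically by a factor of at least 2.8.

Equation (4) is sharp in two senses. First, a single kink attains both exponents. Let it hop on sites $0,\dots,M$, with energy $-\Gamma e^{\alpha}$ on the two end sites and zero elsewhere, where $\alpha>0$. Set $\Omega=T=T_0/M$ and use Eq. (7). As $M\to\infty$, *both sides* of Eq. (4) equal

$$\exp\left[-M\min\left\{\frac{2\Gamma(\cosh\alpha-1)}{T_0},\,2\alpha\right\}+o(M)\right] \tag{9}$$

for every $T_0>0$. The bound thus locates the crossover exactly. The continuum formula would replace $2\alpha$ by the larger number $4\sinh(\alpha/2)$, so the lattice correction in Eq. (7) is necessary.

Second, the best admissible action gives the true tunneling exponent of an arbitrary many-spin landscape. Let $H=V(\sigma)-\Gamma\sum_i\sigma_i^x$ on $n\ge3$ spins, with any $V$ and with ground energy $E_0$. Let $L$ and $R$ be opposite configurations, biased to resonance so that the ground state has equal amplitudes on them. Let $B$ contain all other configurations. The tunneling matrix element, to all orders in $\Gamma$, is

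$$t=\langle R|H\,(H_B-E_0)^{-1}H|L\rangle ,$$

where the inverse acts within $B$. Let $\Delta_0$ be the lowest eigenvalue of $H_B-E_0$, and define

$$\Lambda=\frac{\max V-E_0}{\Gamma},\qquad K=2+\frac{2n\Gamma^2}{\Delta_0^2},\qquad S_0=\ln\frac{\Gamma}{\Lambda^3t}.$$

Suppose that tunneling is weak, meaning $S_0\ge3$ and $t\le\Delta_0/(3K^{3/2})$. Then for $2t\le T\le\Delta_0/(nS_0)$ there is a choice of sides for which $S=S_0-1$ is admissible and

$$\frac{t^2}{K^6}\;\le\;W(T)\;\le\;\max\left\{\nu Te^{-\Delta/T},\,\nu^2e^{-2S}\right\}\;\le\;C\,t^2 . \tag{10}$$

The factor $C$ is a fixed polynomial in $n$, $\Lambda$ and $\Gamma/\Delta_0$. No smoothness or symmetry of the landscape is required.

We turn finally to counting spins when the segment is too small for asymptotic formulas. Consider Eq. (1) on any finite connected cluster with $J_{ij}\ge0$ and $\Gamma>0$. Let $|0\rangle$ be the ground state and $|1\rangle$ the lowest state that is odd under spin reversal. Their splitting is $\delta$, and $\mu_i=\langle0|\sigma_i^z|1\rangle$ is the moment that oscillates at site $i$ during tunneling. Then, at every field,

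$$\sum_i\mu_i^2\;\le\;\frac{d\ln\delta}{d\ln\Gamma}, \tag{11}$$

with equality for a single spin. The left side counts each fully reversing spin once, and the right side involves no barrier shape or mass. Equation (11) is a finite-cluster quantum counterpart of the classical bound on the temperature derivative of surface tension¹⁵˒¹⁶.

A wall that advances one spacing between rigid domains, whose fields on the intervening layer cancel, reverses a cluster of this kind if the layer is ferromagnetic. Ref. 9 reports that the low-temperature rate rises by about $10^{1.5}$ as the total field goes from 0.34 K to 0.73 K, including the fitted internal field of 0.15 K. Suppose that $f\propto\delta^2$ with a field-independent coefficient. Equation (11) then limits the average of $\sum_i\mu_i^2$ over this range of $\ln\Gamma$ to

$$\frac{\ln10^{1.5}}{2\ln(0.73/0.34)}\approx2.3 .$$

If instead $f\propto\delta$, the limit is about 4.5. Ten fully reversing spins are excluded in either case. This inference is conditional, because the hyperfine coupling and the mixed-sign dipolar couplings of the real material lie outside Eq. (11).

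Those couplings are allowed in Eq. (4), which has different limitations. It is an upper bound, and an environment may slow a wall far below it. Its prefactor is too large to constrain the measurements of ref. 9 numerically, since the fitted tunneling exponents there are only about 4 to 7, and it does not explain the small measured $f_m$. What it establishes is that the two-channel law, introduced for one particle and one barrier shape, limits the relaxation of every pinned Ising wall, with exponents that cannot be improved.

## Methods

Write $\beta=1/T$, $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|$ for the operator norm. Besides Hölder's inequality and the concavity of free energy in the Hamiltonian, we use three standard facts.

(i) For every matrix $Z$ and $p\ge1$, $\|e^Z\|_p\le\|e^{(Z+Z^\dagger)/2}\|_p$ (ref. 17, Theorem IX.3.1).

(ii) For $\rho>0$ and $0\le\theta\le1$, $\|\rho^{\theta/4}Z\rho^{\theta/4}\|_{2/\theta}\le\|Z\|^{1-\theta}\|\rho^{1/4}Z\rho^{1/4}\|_2^{\theta}$. This is the three-lines theorem for Schatten norms¹⁸, applied to $z\mapsto\rho^{z/4}Z\rho^{z/4}$.

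(iii) An operator built from the moves of $H$, each multiplied by a number of modulus at most 1, has norm at most $g$. This is the Schur test.

*Proof of Eq. (4).* Shift $H$ so that $F=0$. Then $\rho=e^{-\beta H}$ has unit trace and $F_B=\Delta$. Let $\dot Q=i[H,Q]$ and $h(\omega)=e^{-\omega^2/2\Omega^2}$. Define $X$ in the energy basis by $X_{jk}=h(E_j-E_k)\dot Q_{jk}$. We work with a filtered form of the flux correlation function¹⁹,

$$I=\mathrm{Tr}\left(X\rho^{1/2}\dot Q\rho^{1/2}\right)=\sum_{j,k}\sqrt{p_jp_k}\;h(E_j-E_k)\,|\dot Q_{jk}|^2 .$$

A pair of levels with spacing $0<\omega\le\Omega$ contributes $\sqrt{p_jp_k}\,|\dot Q_{jk}|^2$ to $W$ with the factor $\sinh(\beta\omega/2)/(\beta\omega/2)<1.05$. It contributes the same quantity to $I$ with the factor $2h(\omega)>1.2$. Hence $W\le I$. We will bound $I$ in terms of itself.

We first estimate $X$. For $|c|\le1/4$, put $X_c=\rho^cX\rho^{-c}$. Its matrix elements are those of $Q-\tfrac12$ multiplied by

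$$i\omega\,h(\omega)e^{-c\beta\omega}=i\,e^{\omega_0^2/2\Omega^2}\,[(\omega-\omega_0)+\omega_0]\,h(\omega-\omega_0),\qquad\omega_0=-c\beta\Omega^2 ,$$

where $\omega=E_j-E_k$. Since $|\omega_0|\le\Omega/4$, this multiplier is the Fourier transform of a function of time whose $L^1$ norm is at most $e^{1/32}(\sqrt{2/\pi}+1/4)\,\Omega<2\Omega$. Thus $X_c$ is the integral of that function against time translates of $Q-\tfrac12$, and $\|X_c\|\le\Omega$. Also,

$$\|\rho^{1/4}X_c\rho^{1/4}\|_2^2\le I\,\sup_\omega h(\omega)e^{-2c\beta\omega}\le e^{1/8}I .$$

For $0\le b,b'\le\tfrac12$, write $\rho^bX\rho^{b'}=\rho^{(b+b')/2}X_c\,\rho^{(b+b')/2}$ with $c=(b-b')/2$. Apply (ii), and remove the surplus powers of $\rho$ using Hölder's inequality and $\|\rho^s\|_{1/s}=1$. This gives

$$\|\rho^bX\rho^{b'}\|_{1/(b+b')}\le1.1\,\Omega^{1-\theta}I^{\theta/2}\qquad\text{for }0\le\theta\le\min\{1,2(b+b')\}. \tag{12}$$

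We next estimate propagation through the barrier. Let $D$ project onto the ends of moves between the sides, so that $\dot Q=D\dot QD$ and $\|\dot Q\|\le g$. Let $Y$ be the part of $H$ that maps $B$ to its complement. Because $\phi D=0$,

$$Ye^{-\tau H_B}D=Ye^{-\lambda\phi}\,\exp\left(-\tau e^{\lambda\phi}H_Be^{-\lambda\phi}\right)D .$$

The Hermitian part of $e^{\lambda\phi}H_Be^{-\lambda\phi}$ is $H_B(\lambda\phi)$, and $\|e^{-\tau H_B(\lambda\phi)}\|_{\beta/\tau}=e^{-\tau F_B(\lambda\phi)}$. For $0<\tau\le\beta/2$ and $0\le\lambda\le1$, facts (i) and (iii) and Eq. (3) therefore give

$$\|Ye^{-\tau H_B}D\|_{\beta/\tau}\le g\exp\left[-\lambda S/2-(1-\lambda^2)\tau\Delta\right]. \tag{13}$$

We choose $\lambda$ according to the time spent in the barrier. For $0<z<1$, define

$$\ell=\min\left\{1,\sqrt{(1-z)/z}\right\},\qquad\vartheta=\min\{1,2(1-z)\}.$$

Then $\ell\ge\vartheta$, because $4z(1-z)\le1$. Moreover $(1-\ell^2)z=1-\vartheta$ and $\ell^2z=\min\{z,1-z\}$. Taking $\varepsilon=1/(1+S)$ and $\lambda=(1-\varepsilon)\ell$, we obtain

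$$\lambda S+(1-\lambda^2)z\beta\Delta\;\ge\;\vartheta S+(1-\vartheta)\beta\Delta+\varepsilon\beta\Delta\min\{z,1-z\}-1 . \tag{14}$$

Now insert Duhamel's formula,

$$\rho^{1/2}D=e^{-\beta H_B/2}D-\int_0^{\beta/2}\rho^{1/2-\tau/\beta}\,Ye^{-\tau H_B}D\,d\tau ,$$

and its adjoint into $I$. Put

$$A=\max\left\{\Omega e^{-\beta\Delta},\,\sqrt I\,e^{-S}\right\},\qquad\kappa=\frac{g}{\varepsilon\Delta},$$

and note that $\Omega^{1-\theta}I^{\theta/2}e^{-\theta S-(1-\theta)\beta\Delta}\le A$ for $0\le\theta\le1$. There are four terms, each of which we bound by Hölder's inequality.

The term with no integral is at most $\|X\|\,g\,\|e^{-\beta H_B/2}\|_2^2\le gA$.

In the term with two integrals, let $s=\tau+\tau'$ and take $z=s/\beta$. The powers of $\rho$ adjacent to $X$ add up to $1-z$, so Eq. (12) applies with $\theta=\vartheta$. By Eqs. (13) and (14), and since $1.1e<3$, the integrand is at most $3g^3A\,e^{-\varepsilon\Delta\min\{s,\beta-s\}}$. The measure $d\tau\,d\tau'$ becomes $\min\{s,\beta-s\}\,ds$ on $[0,\beta]$. This term is therefore at most $6g\kappa^2A$.

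In each of the two terms with one integral, take $z=2\tau/\beta$. The power of $\rho$ is $(1-z)/2$, so Eq. (12) applies with $\theta=\vartheta/2$. The other barrier factor has $\|e^{-\beta H_B/2}\|_2=e^{-\beta\Delta/2}$. By Eq. (13) and one half of Eq. (14), the integrand is at most $3g^2A\,e^{-\varepsilon\Delta\min\{\tau,\beta/2-\tau\}}$. Each term is therefore at most $6g\kappa A$.

Adding the terms gives $I\le g(1+12\kappa+6\kappa^2)A\le\nu A$. Either $I\le\nu\Omega e^{-\beta\Delta}$ or $\sqrt I\le\nu e^{-S}$, which proves Eq. (4).

*Proof of Eqs. (6)–(8).* Divide the sides between $k_0=\lfloor M/2\rfloor$ and $k_0+1$. Let $\phi$ vanish on these two layers and increase by $\alpha=\mathrm{arccosh}\,r$ with each step away from them. It is then at least $(M-4)\alpha/2$ at the exits.

Let $G(c,c')$ be the barrier free energy with the central moves multiplied by $c'$ and all others by $c$. It is concave, and conjugation by $2Q-1$ shows that it is even in $c'$. Hence $G(r,1)\ge G(r,r)\ge F$. Since

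$$\cosh\lambda\alpha-1\le\lambda^2(\cosh\alpha-1), \tag{15}$$

concavity in $c$ gives Eq. (3). The value $r=1+\Delta/g$ qualifies because, by (iii), it changes $H_B$ by at most $\Delta$ in norm.

For $n$ spins, the block joining layers $k$ and $k+1$ has norm at most $\Gamma b_k$, where $b_k=\sqrt{(k+1)(n-k)}$. Choose unequal steps $\alpha_k$ with $\Gamma b_k(\cosh\alpha_k-1)=\Delta/2$. Then $\|H_B(\lambda\phi)-H_B\|\le\lambda^2\Delta$, which gives Eq. (3). We have $\alpha_k\le\sqrt{\Delta/\Gamma b_k}$, with asymptotic equality away from the ends. Summing the steps gives

$$\frac{S}{\sqrt{n\Delta/\Gamma}}\to\int_0^1[x(1-x)]^{-1/4}dx=1.694\ldots$$

*Proof of Eq. (9).* The eigenfunctions are even or odd about $M/2$. They solve the free hopping equation with the boundary condition $\psi_{-1}=e^\alpha\psi_0$.

The two bound states have energies $-2\Gamma\cosh q_\pm$, where

$$e^{q_\pm}\,\frac{1\pm e^{-q_\pm(M+2)}}{1\pm e^{-q_\pm M}}=e^\alpha .$$

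Their splitting is therefore of order $e^{-\alpha M}$, and the matrix element of $Q$ between them tends in modulus to $1/2$. They contribute to $W$ a term of order $e^{-2\alpha M}$.

The remaining states have energies $-2\Gamma\cos q$. The lowest two have $qM\to\pi$ and $2\pi$. Their spacing is of order $M^{-2}\ll T$, and the matrix element of $Q$ between them tends in modulus to $4/(3\pi)$. With $\Delta_\infty=2\Gamma(\cosh\alpha-1)$, they contribute a term of order $M^{-4}e^{-M\Delta_\infty/T_0}$.

All contributions are nonnegative, so $W$ is at least the expression (9). On the other side, $\Delta\to\Delta_\infty$, $S/M\to\alpha$ and $\nu=O(M^2)$. The right side of Eq. (4) therefore equals (9).

*Proof of Eq. (10).* Let $u$ and $v$ solve $(H-E_0)\psi=0$ at all points of $B$, with $u(L)=v(R)=1$ and $u(R)=v(L)=0$. By the Perron–Frobenius theorem, $\Delta_0>0$ and both functions are positive on $B$. Summing over neighboring configurations,

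$$t=\Gamma\sum_{\sigma\sim L}v(\sigma)=\Gamma\sum_{\sigma\sim R}u(\sigma).$$

The equation at $\sigma\in B$ gives $u(\sigma')\le\Lambda u(\sigma)$ for each neighbor $\sigma'$, and likewise for $v$. In particular $t\ge\Gamma\Lambda^{1-n}$, so $S_0\le n\ln\Lambda$.

The function $x=\tfrac12\ln(v/u)$ changes by at most $\ln\Lambda$ in a move within $B$. Next to $L$ we have $u\ge1/\Lambda$ and $v\le t/\Gamma$, so $x\le-S_0/2-\ln\Lambda$. Next to $R$, similarly, $x\ge S_0/2+\ln\Lambda$. Let $Q$ project onto $\{v>u\}$, and set $\phi_0=\max\{|x|-\ln\Lambda,0\}$. This function vanishes at both ends of every move between the sides and is at least $S_0/2$ at the exits.

To check Eq. (3) we use the geometric mean of two positive solutions, a device from the theory of Hardy inequalities²⁰. On $B$,

$$[H_B(x)-E_0]\sqrt{uv}=\tfrac12e^{x}(H_B-E_0)u+\tfrac12e^{-x}(H_B-E_0)v\ge0 .$$

Pairing this with the positive ground state of $H_B(x)$ shows that $H_B(x)\ge E_0$.

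All moves here are negative, so strengthening any of them lowers both the lowest energy and the free energy. Both quantities are concave. Put $\phi=(1-1/S_0)\phi_0$. The increments of $\phi_0$ do not exceed those of $x$ in modulus, so Eq. (15) gives

$$H_B(\phi)\ge E_0+[1-(1-1/S_0)^2]\Delta_0\ge E_0+nT .$$

The entropy is at most $n\ln2$, so $F_B(\phi)\ge E_0\ge F$. A second use of Eq. (15) with monotonicity and concavity gives Eq. (3). Thus $S=S_0-1$ is admissible.

Furthermore $\Delta\ge\Delta_0-nT\ge2\Delta_0/3$, so $\Delta/T\ge2S_0$. The right side of Eq. (4) is therefore at most $\max\{\nu T,e^2\nu^2\}\Lambda^6t^2/\Gamma^2$. Since $T\le\Delta_0\le\Lambda\Gamma$, this proves the last inequality in Eq. (10).

For the first inequality, resonance makes $\psi=u+v$ a ground state, and $\|\psi\|^2\le K$. It follows that

$$(H-E_0)(v-u)=2t\,(|R\rangle-|L\rangle).$$

Let $\xi$ be the part of $v-u$ orthogonal to $\psi$. Then $\xi(R)-\xi(L)=2$, so $2\le\|\xi\|^2\le K$ and $\langle\xi|H-E_0|\xi\rangle=4t$.

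By interlacing, every level above the lowest two lies at least $\Delta_0$ above $E_0$. The part of $\xi$ in those levels thus has norm at most $\sqrt8\,t/\Delta_0\le K^{-3/2}$. Its contribution to $\langle\xi|H-E_0|\xi\rangle$ is at most $8t^2/\Delta_0\le t$. The lowest splitting consequently obeys $3t/K\le\delta\le2t$.

The ratio $\langle\psi|Q|\xi\rangle/\|\psi\|^2$ is the ground-state covariance of $y=(v-u)/(v+u)$ with the indicator of $y>0$. Written as a sum over pairs of configurations, this covariance has only nonnegative terms. The pair $L,R$ alone gives $\langle\psi|Q|\xi\rangle\ge2/K$. The higher levels account for at most $1/K$ of this, so $|Q_{01}|\ge K^{-2}$. Finally, $p_0\ge1/(2+2^ne^{-\Delta_0/T})\ge1/3$ and $\delta\le T$. Therefore

$$W(T)\ge\tfrac13(1-e^{-1})\,\delta^2|Q_{01}|^2\ge t^2/K^6 .$$

*Proof of Eq. (11).* Allow a separate field $\Gamma_i$ at each site. In the $\sigma^x$ basis, the Perron–Frobenius theorem shows that $|0\rangle$ and $|1\rangle$ are unique within their parity sectors, and that all $\mu_i$ may be taken positive.

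Following Ginibre²¹, introduce a second copy with spins $\tilde\sigma$ and Hamiltonian $\tilde H$. At each site use the basis

$$e_{1,3}=\frac{|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle}{\sqrt2},\qquad e_{2,4}=\frac{|{\uparrow\downarrow}\rangle\pm|{\downarrow\uparrow}\rangle}{\sqrt2}.$$

The operators $\sigma^z+\tilde\sigma^z$, $\sigma^z-\tilde\sigma^z$, $\sigma^x+\tilde\sigma^x$ and $\tilde\sigma^x-\sigma^x$ exchange the pairs $(e_1,e_3)$, $(e_2,e_4)$, $(e_1,e_2)$ and $(e_3,e_4)$, respectively, with coefficient 2. Each annihilates the other two vectors. Also,

$$\sigma_i^z\sigma_j^z+\tilde\sigma_i^z\tilde\sigma_j^z=\tfrac12\sum_\pm(\sigma_i^z\pm\tilde\sigma_i^z)(\sigma_j^z\pm\tilde\sigma_j^z).$$

Hence $e^{-\tau(H+\tilde H)}$ has nonnegative entries.

Apply this operator to the product of the vectors $e_1+e_2$, normalize, and let $\tau\to\infty$. This shows that $|00\rangle$ has nonnegative entries. Doing the same to $(\sigma_i^z\pm\tilde\sigma_i^z)|00\rangle$ shows that $\Psi_\pm=|10\rangle\pm|01\rangle$ have nonnegative entries. So does the operator $(\tilde\sigma_i^x-\sigma_i^x)(1+\sigma_i^z\tilde\sigma_i^z)$.

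The Hellmann–Feynman theorem gives $\partial\delta/\partial\Gamma_i=\langle0|\sigma_i^x|0\rangle-\langle1|\sigma_i^x|1\rangle$. The identity $[H,\sigma_i^z]=-2\Gamma_i\sigma_i^x\sigma_i^z$ gives

$$\langle0|\sigma_i^x\sigma_i^z|1\rangle=-\langle1|\sigma_i^x\sigma_i^z|0\rangle=\frac{\delta\mu_i}{2\Gamma_i}.$$

Therefore

$$0\le\langle\Psi_+|(\tilde\sigma_i^x-\sigma_i^x)(1+\sigma_i^z\tilde\sigma_i^z)|\Psi_-\rangle=2\frac{\partial\delta}{\partial\Gamma_i}-\frac{2\delta\mu_i^2}{\Gamma_i}.$$

Summing over $i$ at $\Gamma_i=\Gamma$ proves Eq. (11).

---

1. Stamp, P. C. E. *Phys. Rev. Lett.* **66**, 2802 (1991).
2. Braun, H.-B., Kyriakidis, J. & Loss, D. *Phys. Rev. B* **56**, 8129 (1997).
3. Affleck, I. *Phys. Rev. Lett.* **46**, 388 (1981).
4. Caldeira, A. O. & Leggett, A. J. *Ann. Phys.* **149**, 374 (1983).
5. Chudnovsky, E. M. *Phys. Rev. A* **46**, 8011 (1992).
6. Yin, C., Surace, F. M. & Lucas, A. arXiv:2408.05261.
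7. Gamarnik, D., Kiani, B. T. & Zlokapa, A. arXiv:2411.04300.
8. Rakovszky, T., Placke, B., Breuckmann, N. P. & Khemani, V. arXiv:2412.09598.
9. Brooke, J., Rosenbaum, T. F. & Aeppli, G. *Nature* **413**, 610 (2001); arXiv:cond-mat/0202361.
10. Schechter, M. & Stamp, P. C. E. *Phys. Rev. Lett.* **95**, 267208 (2005).
11. Simon, C., Silevitch, D. M., Stamp, P. C. E. & Rosenbaum, T. F. arXiv:2309.01799.
12. Combes, J. M. & Thomas, L. *Commun. Math. Phys.* **34**, 251 (1973).
13. Agmon, S. *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton Univ. Press, 1982).
14. Keller, M. & Pogorzelski, F. arXiv:2104.04737.
15. Lebowitz, J. L. *J. Stat. Phys.* **16**, 463 (1977).
16. Lebowitz, J. L. & Pfister, C.-E. *Phys. Rev. Lett.* **46**, 1031 (1981).
17. Bhatia, R. *Matrix Analysis* (Springer, 1997).
18. Simon, B. *Trace Ideals and Their Applications*, 2nd edn, Ch. 2 (American Mathematical Society, 2005).
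19. Miller, W. H., Schwartz, S. D. & Tromp, J. W. *J. Chem. Phys.* **79**, 4889 (1983).
20. Devyver, B., Fraas, M. & Pinchover, Y. *J. Funct. Anal.* **266**, 4422 (2014).
21. Ginibre, J. *Commun. Math. Phys.* **16**, 310 (1970).
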